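\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}[1]{\tilde p_{#1}}
\newcommand{\casc}{\mathbf{Cascade}}
\newcommand{\zig}{\textup{\textsc{zig}}}
\newcommand{\zag}{\textup{\textsc{zag}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sur}{\operatorname{sur}}

\title{The Deterministic Competitive Ratio of Flow Time\\ with Distortion $\mu$ is $\mu+\Theta(\log\mu)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study total flow time on a single machine when jobs arrive online with estimated processing times. Azar, Leonardi and Touitou (SODA 2022) gave an algorithm that is $O(\mu\log\mu)$-competitive on inputs of distortion $\mu$ without knowing $\mu$. Gupta, Kumar, Panigrahi and Wang (SODA 2026) improved the ratio to $O(\mu)$, which is optimal up to a constant factor.

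We determine both the leading constant and the order of the next term. We give a deterministic, distortion-oblivious algorithm with ratio $\mu+O(\log\mu)$, and prove that every deterministic algorithm has ratio $\mu+\Omega(\log\mu)$, even if it knows $\mu$. Randomization cannot improve the leading constant. We also show that the optimal deterministic ratio for a known distortion $\mu\in(1,\sqrt2]$ is exactly $3$.
\end{abstract}

\section{Introduction}

Jobs are released over time to a single machine, which may preempt them. The scheduler knows nothing about future jobs, and wishes to minimize the \emph{total flow time}: the total time that jobs spend in the system. With exact processing times, running the job of shortest remaining processing time is optimal~\cite{Schrage}.

\paragraph{Scheduling with estimates.}
In the model of Azar, Leonardi and Touitou~\cite{ALT21}, a job reveals only an estimate of its processing time. The quality of the estimates is measured by the \emph{distortion} $\mu$, which is the worst underestimation factor times the worst overestimation factor. For known $\mu$, they obtained the ratio $2\lceil\mu^2\rceil$. Their later ZigZag algorithm~\cite{ALT22} is $O(\mu\log\mu)$-competitive and \emph{distortion-oblivious}, meaning that it receives no information about $\mu$. The same paper proves a randomized lower bound of $\Omega(\mu)$. The best known upper bound is due to Gupta, Kumar, Panigrahi and Wang~\cite{GKPW}, whose distortion-oblivious algorithm is $O(\mu)$-competitive.

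\paragraph{The true cost of distortion.}
If all estimates are equal, the problem is nonclairvoyant scheduling with sizes in $[1,\mu]$. The optimal deterministic ratio is then essentially $\mu$, and is achieved by never preempting~\cite{MPT}. How much harder are arbitrary estimates? The known bounds leave room for a constant factor, and for a further constant factor as the price of not knowing $\mu$. We show that neither factor exists. Arbitrary estimates are nevertheless strictly harder, by an additive $\Theta(\log\mu)$.

\subsection{Our Results}

\begin{enumerate}
\item The deterministic, distortion-oblivious algorithm $\casc$ is $(\mu+32\log\mu+232)$-competitive on inputs of distortion $\mu$, for all $\mu\ge1$ simultaneously (Theorem~\ref{thm:main}).
\item Every deterministic algorithm has ratio $\mu+\Omega(\log\mu)$, and every randomized algorithm has ratio at least $\mu$ (Theorems~\ref{thm:det} and~\ref{thm:rand}). Both bounds hold even if $\mu$ is known and no job is overestimated.
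\end{enumerate}
Thus, as $\mu\to\infty$, the optimal deterministic ratio is
\[
\boxed{\mu+\Theta(\log\mu)}
\]
whether or not $\mu$ is known. We have not optimized the constants in the lower-order terms.

At the other end of the range, \cite{ALT21} asked for the exact ratio as a known distortion tends to $1$. Their bounds place it between $2$ and $4$.
\begin{enumerate}
\setcounter{enumi}{2}
\item For every known $\mu\in(1,\sqrt2]$, the optimal deterministic ratio is $3$ (Theorem~\ref{thm:small}).
\end{enumerate}

\subsection{Our Techniques}

The algorithms of~\cite{ALT22,GKPW} group estimates by powers of $2$, and keep the number of started jobs within a constant factor of the number of untouched jobs. To do so, they sometimes continue a large job while a smaller one waits. Each of these three features costs a constant factor in the analysis, and we must avoid all three losses.

\paragraph{Rounding according to load.}
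Coarse classes misrepresent the estimates, while fine classes cause too many preemptions. We let the precision depend on the load. Each class is a binary tree of buckets with growing capacities, and an arriving job descends until it finds room. Few jobs are rounded coarsely, and a started job in a deep bucket is charged to the many untouched jobs in the parent bucket. The loss is an additive constant per level of the tree.

\paragraph{Skipping at no cost.}
To limit the started jobs at the roots, we borrow the alternation of \zig{} and \zag{} jobs from~\cite{ALT22}, where a \zag{} job may run ahead of one smaller job as in~\cite{BLMP}. Such a skip lets one job of the optimum be responsible for backlog at two different scales. We round root jobs up by an extra factor of $2$, and forbid skips near untouched jobs. This halves both backlogs, so that together they cost no more than one.

\paragraph{The lower bound.}
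The adversary works in a nested sequence of intervals of estimates. At each level it forces the algorithm to set aside either a job that may be almost complete, or a group of jobs slightly smaller than all later ones. An algorithm that returns to these jobs merely passes its handicap to a larger group. The handicaps of $\Theta(\log\mu)$ levels add up.

\subsection{Related Work}

Without estimates, the optimal randomized ratio for $n$ jobs is $\Theta(\log n)$~\cite{MPT,BL}. A constant ratio is possible when the power-of-$2$ class of each job is known~\cite{BLMP}, or when sizes are revealed after a fixed fraction of the work~\cite{GKLSY25}. The $O(\mu)$ bound of~\cite{GKPW} has been extended to estimates that arrive during processing~\cite{GKLSY26}. Distortion-oblivious algorithms for several machines appear in~\cite{APT}. Ayalon and Cohen~\cite{AC} found the exact effect of distortion on Smith's rule, for weighted completion time without release dates.

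Our analysis compares the algorithm's backlog with the original sizes of the jobs that the optimum has not completed. This covering view comes from Bansal and Pruhs~\cite{BP}, and also underlies the dual fitting of~\cite{GKPW}.

\paragraph{Paper Organization.}
Section~\ref{sec:alg} contains $\casc$ and its analysis. Section~\ref{sec:lb} states the lower bounds, which are proved in Appendix~\ref{app:lb}. Appendix~\ref{app:small} treats small distortion.

\section{Preliminaries}

A job $q$ has a release time $r_q$, a processing time (or size) $p_q>0$ and an estimate $\e q>0$. The algorithm learns $\e q$ at time $r_q$, and learns $p_q$ only when $q$ completes. The distortion is $\mu=\mu_1\mu_2$, where $\mu_1,\mu_2\ge1$ are minimal such that $\e q/\mu_2\le p_q\le\mu_1\e q$ for all $q$. Our algorithms depend only on the estimates and on the order of releases and completions. We may therefore stretch time by $\mu_2$ and assume that
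\[
\e q\le p_q\le\mu\,\e q\qquad\text{for every job } q .
\]
The inputs in our lower bounds also have this form.

A job is \emph{pending} from its release until its completion. A pending job is \emph{partial} if the algorithm has started it, and \emph{full} otherwise. Let $\delta(t)$ and $\delta^*(t)$ be the numbers of pending jobs in the algorithm and in a fixed optimal schedule. Their integrals are the two total flow times. We write $p(X)=\sum_{q\in X}p_q$ and $x^+=\max(x,0)$. Logarithms are in base $2$.

\begin{defn}[buckets]
For $i\in\mathbb Z$ and $d\ge0$, divide $[2^i,2^{i+1})$ into $2^d$ half-open intervals of equal length. These are the \emph{buckets} of \emph{class} $i$ and \emph{depth} $d$. Under inclusion, the buckets of a class form a binary tree whose \emph{root} has depth $0$. A bucket of depth $d$ has \emph{capacity} $2^{d+1}$. The \emph{key} of a non-root bucket is its right endpoint. The key of the root of class $i$ is $2^{i+2}$.
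\end{defn}

\section{The Cascade Algorithm}\label{sec:alg}

\subsection{The Algorithm}

Each job is placed in a bucket upon its release, and stays there until it completes. A bucket is \emph{saturated} if the number of jobs in it equals its capacity. A job $q$ inherits the depth and the key $\kappa(q)$ of its bucket, and jobs of depth $0$ are \emph{root jobs}.

We order all jobs by increasing key, then by decreasing depth, and then by order of insertion. Denote this order by $\prec$; the word ``first'' refers to it. The order does not change over time, and the jobs of a bucket precede the jobs of its ancestors.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm $\casc$.} At every time of a release or a completion:
\begin{enumerate}
\item Remove the completed job, if there is one. Insert the new jobs one by one, each into the shallowest unsaturated bucket that contains its estimate.
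\item If any job is pending, let $a$ be the first pending job. Until the next event:
\begin{enumerate}
\item If $a$ is partial, process $a$.
\item Otherwise, suppose that the number of partial jobs is even and positive, and let $q\prec z$ be the first two of them. If $a$ is the only full job of key at most $4\kappa(z)$, process $q$. We say that $a$ is \emph{skipped}, with \emph{anchor} $z$.
\item In all remaining cases, start $a$ and process it.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\end{center}

\begin{thm}\label{thm:main}
For every $\mu\ge1$, $\casc$ is $(\mu+32\log\mu+232)$-competitive on inputs of distortion at most $\mu$.
\end{thm}

\subsection{Analysis}

The theorem follows by integrating a local bound.

\begin{lem}\label{lem:local}
If no release or completion occurs at time $t$, then $\delta(t)\le(\mu+32\log\mu+232)\,\delta^*(t)$.
\end{lem}

Fix such a time $t$. Let $S$ be the set of jobs pending in the optimum at $t$, and let $k=|S|$. The algorithm never idles while jobs are pending, so $k=0$ implies $\delta(t)=0$. Assume from now on that $k\ge1$.

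A job is started only when it is the first pending job, and the job being processed is always the first partial job. This has the following consequences.

\begin{obs}\label{obs:barrier}
While $q$ is partial, no job $f\succ q$ is started or processed. Each bucket contains at most one partial job.
\end{obs}

In particular, the number of partial jobs $q'\succeq q$ is constant while $q$ is partial. Call $q$ a \zig{} job if this number is odd, and a \zag{} job if it is even. During a skip, the processed job $q$ is a \zag{} job, the anchor $z$ is a \zig{} job, and \emph{the only pending jobs preceding $z$ are $a$ and $q$}. Hence a \zig{} job is processed only when it is the first pending job.

\begin{prop}\label{prop:sat}
The following hold throughout the algorithm.
\begin{enumerate}
\item All proper ancestors of a nonempty bucket are saturated.
\item Every pending non-root job $v$ has a \emph{guard}: a full root job $f$ with $\kappa(v)\le\kappa(f)$ and $2\e v\le\kappa(f)\le4\kappa(v)$.
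\item Only root jobs are skipped.
\end{enumerate}
\end{prop}
\begin{proof}
Item 1 implies item 2, since the root of the class of $v$ holds two jobs, at most one of which is partial. Item 2 implies item 3, since a guard of $a$ would be another full job of key at most $4\kappa(a)\le4\kappa(z)$.

We prove item 1 by induction. Insertions preserve it. Just before a job completes, any pending job preceding it is being skipped, and so is a root job. All proper descendants of the completed job's bucket are therefore empty, and item 1 is preserved.
\end{proof}

\subsubsection{Bounding \texorpdfstring{$\delta(t)$}{delta(t)} by the Weight of Full Jobs}

Give a root job the \emph{weight} $\omega=11$, and give a job of depth $d\ge1$ the weight $\omega=1+2^{1-d}$.

\begin{lem}\label{lem:weight}
The total weight of the full jobs at $t$ is at least $\delta(t)-3$.
\end{lem}
\begin{proof}
Each full job pays $1$ for itself. Charge each non-root partial job to the parent of its bucket. A charged bucket of depth $d$ is saturated, so it has at least $2^{d+1}-1\ge2^d$ full jobs. It is charged at most twice, so each of these jobs pays at most $2^{1-d}$. Every full root job has $8$ units left, which we use for the partial root jobs.

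Let $u_1\prec\dots\prec u_m$ be the partial root jobs. Their keys are distinct powers of $2$. Fix $j\le m-3$. The partial jobs from $u_j$ to $u_{j+3}$ include three consecutive ones $z'\prec q\prec z$ in which $q$ is a \zag{} job. When $z'$ was started, $q$ and $z$ were the first two partial jobs. Since $z'$ was not skipped, there was a full job $f\succ z'$ with $\kappa(f)\le4\kappa(z)$. By Observation~\ref{obs:barrier}, $f$ is still full at $t$. Either $f$ or its guard is thus a full root job with key in $[\kappa(u_j),16\kappa(u_{j+3})]$.

For $j=1,9,17,\dots$ these intervals are disjoint, as $\kappa(u_{j+8})\ge32\kappa(u_{j+3})$. Hence there are at least $(m-3)/8$ full root jobs.
\end{proof}

\subsubsection{Bounding the Volume of Full Jobs}

For a job $y$ that is full at $t$, let $F(y)$ be the total size of the jobs $f\preceq y$ that are full at $t$. We cover this volume using two \emph{tokens} for each job of $S$.

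\begin{lem}\label{lem:tokens}
There are positive numbers $x_1\le\dots\le x_{2k}$ such that every job $y$ that is full at $t$ satisfies
\[
F(y)\le\frac\mu2\sum_{j:\,x_j\le\kappa(y)}x_j .
\]
\end{lem}

All our volume bounds come from the following fact.

\begin{obs}\label{obs:volume}
Let $X$ be a set of jobs released in $[\tau,t]$, and let $A$ be any other set of jobs. If the algorithm is busy with $X\cup A$ throughout $(\tau,t]$, then its remaining volume in $X\cup A$ at $t$ is at most $p(A)+p(X\cap S)$.
\end{obs}
Indeed, the optimum completes $X\setminus S$ within $[\tau,t]$, so $p(X\setminus S)\le t-\tau$.

Write $S(y,\tau)=\{\sigma\in S:\sigma\preceq y,\ r_\sigma\ge\tau\}$. For $y$ full at $t$, let $t_y$ be the supremum of the times up to $t$ at which the algorithm idles or processes a job after $y$ in the order ($t_y=0$ if there are none). Call $y$ \emph{late} if some job $a\preceq y$ released before $t_y$ is pending at $t_y$. Observation~\ref{obs:volume} gives
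\begin{equation}\label{eq:notlate}
F(y)\le p(S(y,t_y))\qquad\text{if $y$ is not late.}
\end{equation}

If $y$ is late, then $a$ was being skipped just before $t_y$. We call the anchor $z$ of that skip the \emph{anchor of $y$}. Since $z\succ y$, it is still partial at $t$. From now on, an anchor means the anchor of some late job. For an anchor $z$, define:
\begin{itemize}
\item $y_z$, the first late job with anchor $z$, and $\tau_z=t_{y_z}$;
\item $a_z\preceq y_z$, the job skipped just before $\tau_z$;
\item $s_z<\tau_z$, the supremum of the times up to $t$ at which $z$ is processed;
\item $R_z=\{v:y_z\preceq v\prec z\}$, the \emph{range} of $z$.
\end{itemize}
Every late job lies in the range of its anchor.

\begin{prop}\label{prop:disjoint}
The ranges of distinct anchors are disjoint.
\end{prop}
\begin{proof}
Let $z'\prec z$ be anchors. Just before $\tau_z$, the only partial job preceding $z$ was a \zag{} job. So the \zig{} job $z'$ was started at or after $\tau_z$, and was processed during $(\tau_z,t]$. By the definition of $\tau_z$, we have $z'\preceq y_z$.
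\end{proof}

Call an anchor $z$ \emph{paid} if there is a job $\sigma\in S\cap R_z$ with $s_z\le r_\sigma<\tau_z$. In this case, fix one such job $\sigma_z$.

\begin{prop}\label{prop:range}
Let $y\in R_z$ be full at $t$. If $z$ is paid, then $F(y)\le p_{a_z}+p(S(y,\tau_z))$. Otherwise, $F(y)\le p(S(y,s_z))$.
\end{prop}
\begin{proof}
Let $X$ consist of the jobs $v\preceq y$ released in $[\tau_z,t]$. Just before $\tau_z$, the pending jobs preceding $z$ were $a_z$ and a partial job $q\succ y_z$. Thus $X\cup\{a_z\}$ contains every job counted in $F(y)$, and the algorithm is busy with this set throughout $(\tau_z,t]$. Observation~\ref{obs:volume} gives the first bound.

Now suppose that $z$ is not paid. As $z$ is a \zig{} job, no job preceding it was pending just before $s_z$. Since then, the algorithm has been busy with jobs preceding $z$. Their remaining volume at $t$ is therefore at most $p(S(y,s_z))+p(U)$, where
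\[
U=\{\sigma\in S:y\prec\sigma\prec z,\ r_\sigma\ge s_z\}.
\]
Because $z$ is not paid, all jobs of $U$ were released at or after $\tau_z$. They come after $y_z$ in the order, so they are full at $t$. The same remaining volume is thus at least $F(y)+p(U)$, which gives the second bound.
\end{proof}

\begin{prop}\label{prop:half}
If $z$ is paid, then $p_{a_z}\le\frac\mu2\kappa(a_z)$ and $p_{\sigma_z}\le\frac\mu2\kappa(z)$.
\end{prop}
\begin{proof}
The key of a root job is at least twice its estimate. This proves the first bound, by Proposition~\ref{prop:sat}. It also proves the second if $\sigma_z$ is a root job, since $\sigma_z\prec z$.

Otherwise, let $f$ be a guard of $\sigma_z$ at the moment of its insertion. Then $2\e{\sigma_z}\le\kappa(f)\le4\kappa(z)$. The job $z$ is partial from that moment until $t$. If $f\succ z$, then $f$ would still be full just before $\tau_z$, and would have prevented the skip. Hence $f\prec z$, and $\kappa(z)\ge\kappa(f)\ge2\e{\sigma_z}$.
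\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tokens}]
The jobs $\sigma_z$ are distinct, by Proposition~\ref{prop:disjoint}. For each paid anchor $z$, the job $\sigma_z$ contributes the tokens $\kappa(a_z)$ and $\kappa(z)$. Every other job $\sigma\in S$ contributes two tokens equal to $\kappa(\sigma)$. A token $x$ can cover a volume of $\mu x/2$.

Fix $y$. Bound $F(y)$ by Proposition~\ref{prop:range} if $y$ lies in a range, and by~\eqref{eq:notlate} otherwise. We cover the terms of this bound by distinct tokens, each at most $\kappa(y)$.
\begin{itemize}
\item A term $p_\sigma$, where $\sigma$ is none of the jobs $\sigma_z$, is covered by the two tokens $\kappa(\sigma)\le\kappa(y)$.
\item A term $p_{a_z}$ is covered by the token $\kappa(a_z)\le\kappa(y)$, by Proposition~\ref{prop:half}.
\item If a term $p_{\sigma_z}$ occurs, then $y_z\preceq\sigma_z\preceq y$. Also $y\notin R_z$, since for $y\in R_z$ the bound uses $S(y,\tau_z)$, which excludes $\sigma_z$. Thus $z\preceq y$, and the token $\kappa(z)$ covers the term by Proposition~\ref{prop:half}.\qedhere
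\end{itemize}
\end{proof}

\subsubsection{Bounding Weight by Volume}

\begin{lem}\label{lem:count}
Let $Q$ be a set of jobs pending at $t$, with keys at least $x>0$ and total estimate at most $\mu x/2$. Then the weight of $Q$ is at most $\mu/2+16\log\mu+103.5$.
\end{lem}
\begin{proof}
Define the \emph{loss} of a job $f$ as $(\omega(f)-\e f/x)^+$. The weight of $Q$ is at most $\mu/2$ plus its total loss.

The roots of key at least $x$ have left endpoints at least $x/4,x/2,x,2x,\dots$, in order. Each holds at most two jobs, so their total loss is at most $2\sum_{i=-2}^{3}(11-2^i)=100.5$.

Fix $d\ge1$. The buckets of depth $d$ partition $(0,\infty)$, and one with key $\beta$ has length between $\beta2^{-d-1}$ and $\beta2^{-d}$. Among those of key at least $x$, the leftmost has left endpoint at least $x(1-2^{-d})$. The following ones have left endpoints at least $x(1+j2^{-d-1})$, for $j=0,1,2,\dots$. The total loss at depth $d$ is therefore at most
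\[
2^{d+1}\cdot2^{-d}\left(3+2+\tfrac32+1+\tfrac12\right)=16 .
\]
So the depths $1\le d\le\log\mu$ lose at most $16\log\mu$. Each deeper job loses at most $3\cdot2^{-d}\le3/\mu$. It also has estimate at least $x/2$, so $Q$ contains at most $\mu$ such jobs, and together they lose at most $3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Take the tokens of Lemma~\ref{lem:tokens}, and let $B_j=\frac\mu2(x_1+\dots+x_j)$. The sets
\[
Q_j=\{y\text{ full at }t: B_{j-1}<F(y)\le B_j\},\qquad j=1,\dots,2k,
\]
partition the full jobs. Every $y\in Q_j$ has $\kappa(y)\ge x_j$, since otherwise Lemma~\ref{lem:tokens} would give $F(y)\le B_{j-1}$. Without its first job, $Q_j$ has total size at most $\mu x_j/2$, and its total estimate is no larger. The first job weighs at most $11$. Lemmas~\ref{lem:weight} and~\ref{lem:count} now give
\[
\delta(t)\le3+2k\left(\frac\mu2+16\log\mu+114.5\right)\le(\mu+32\log\mu+232)\,k.\qedhere
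\]
\end{proof}

\section{Lower Bounds}\label{sec:lb}

The following bounds hold for algorithms that know $\mu$, on inputs with $\e q\le p_q\le\mu\e q$. The first shows that the logarithmic term in Theorem~\ref{thm:main} is necessary.

\begin{thm}\label{thm:det}
For $\mu\ge2^{16}$, every deterministic algorithm has competitive ratio at least $\mu+\frac15\lfloor\frac{\log\mu}{16}\rfloor$.
\end{thm}

\begin{thm}\label{thm:rand}
For $\mu\ge1$, every randomized algorithm has competitive ratio at least $\mu$ against an oblivious adversary.
\end{thm}

Both theorems are proved in Appendix~\ref{app:lb}.

\section{Discussion and Open Problems}

The optimal deterministic ratio is $\mu+\Theta(\log\mu)$. Knowledge of $\mu$ and randomization together can save at most an additive $O(\log\mu)$. Our logarithmic lower bound uses an adaptive adversary, and we do not know whether a randomized algorithm can achieve $\mu+O(1)$. The coefficient of $\log\mu$ is also open, as is the best distortion-oblivious ratio for $\mu$ close to $1$. Our results do not address weighted flow time, for which~\cite{ALT22} asks for a distortion-oblivious algorithm.

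\appendix

\section{Lower Bounds -- Proofs of Theorems~\ref{thm:det} and~\ref{thm:rand}}\label{app:lb}

We use the standard \emph{bombardment} argument (see~\cite{ALT22}). Suppose that the algorithm has $D$ jobs of remaining volume at least $\rho$, at a time when an offline schedule has $D^*$ pending jobs. From then on, release a job of size and estimate $\rho$ every $\rho$ time units. While this stream lasts, the algorithm has at least $D+1$ pending jobs, and the offline schedule can keep at most $D^*+1$. A long enough stream dominates both costs.

To remove the additive $1$, we first repeat the hard input at decreasing scales, a device also used in~\cite{GKLSY25}.

\begin{lem}\label{lem:amplify}
Fix $\mu$, $N$ and $\Lambda$. Suppose that for every deterministic non-idling algorithm there are an input with $\e q\le p_q\le\mu\e q$ and a time $t\le\Lambda$ at which $\delta(t)\ge N$, while some schedule has at most one pending job. Then every deterministic algorithm has ratio at least $N$.
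\end{lem}
\begin{proof}
The hypothesis extends to algorithms $B$ that may idle. Indeed, simulate $B$, and process any pending job whenever $B$ idles or works on a job that we have already completed. This is a non-idling online algorithm, and each of its pending jobs is also pending in $B$.

Now run $m$ rounds against a given algorithm. Scale each round so that $\Lambda$ time units are less than the remaining volume of every job pending from earlier rounds. Regard work on those jobs as idling, apply the hypothesis, and end the round at the time it provides. After $m$ rounds the algorithm has at least $mN$ pending jobs, and some schedule has at most $m$. Bombardment gives a ratio of at least $(mN+1)/(m+1)$, which tends to $N$.
\end{proof}

\subsection{Deterministic Lower Bound: Proof of Theorem~\ref{thm:det}}

Let $R=\lfloor(\log\mu)/16\rfloor\ge1$ and $c=\mu+R/5$. For $0\le\ell\le R$, set
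\[
T_\ell=256^\ell,\qquad w_\ell=\frac1{4T_\ell},\qquad M_\ell=3^{R-\ell}\lceil2\mu\rceil .
\]
Note that $\mu\ge T_R^2$. We verify the hypothesis of Lemma~\ref{lem:amplify} with $N=\lfloor c\rfloor+1$ and $\Lambda=2\mu M_0$. Suppose for contradiction that it fails for some non-idling algorithm, which we now fix.

\subsubsection{Histories and Backed Prefixes}

A \emph{history} consists of at most $M_0$ jobs and an \emph{end time} $t$ later than all their release times. Every job has $\e q\in[1,2]$ and the largest allowed size $\mu\e q$. We require the algorithm to be busy throughout $[0,t)$, so that $t\le\Lambda$. The empty history ends at time $0$. An \emph{extension} of a history ending at $s$ is a history with a later end time, obtained by adding \emph{new} jobs released at or after $s$.

At the end of a history, let $x_q$ be the work done on $q$, and put
\[
v_q=(\e q-x_q)^+,\qquad L=\sum_q v_q .
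\]
The adversary can still shrink a pending job $q$ so that its remaining volume is arbitrarily close to $v_q$. In the history itself, its remaining volume is $\mu\e q-x_q\ge\mu v_q$.

\begin{defn}[backed prefix]
A \emph{prefix} is the set of all jobs released up to and including some time. It is \emph{$y$-backed} if it contains a job $J$ with $x_J\ge\mu y$ such that, for every release time $r>r_J$ of a job in the prefix, the algorithm has spent at least $\mu y$ time since $r$ on jobs released before $r$.
\end{defn}

A $y$-backed prefix remains $y$-backed in every extension.

\begin{prop}\label{prop:cash}
If a history ends at $t$ with $\delta(t)>c$, and the set of all its jobs is $y$-backed, then $L\ge\mu y$.
\end{prop}
\begin{proof}
Suppose that $L<\mu y$. Change the size of each pending job to $\max(\e q,x_q+\varepsilon)$. For small $\varepsilon>0$ these sizes are legal, the run until $t$ is unchanged, and the total remaining volume is less than $\mu y$. For every release time $r$,
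\[
\sum_{q\ne J,\ r_q\ge r}p_q\ \le\ \mu y+\sum_{q\ne J,\ r_q\ge r}x_q\ \le\ t-r .
\]
The last step holds because at least $\mu y$ time in $[r,t]$ was spent on jobs outside the sum: on $J$ if $r\le r_J$, and on jobs released before $r$ otherwise. Thus a non-idling schedule of the jobs other than $J$ completes them all by $t$. This contradicts the choice of the algorithm.
\end{proof}

\subsubsection{Extensions and Their Gain}

Let $H$ be a history with at most $M_0-M_\ell$ jobs, and let $I=[\alpha,\alpha+w_\ell]\subseteq[1,2]$. For $\ell<R$, an \emph{$(I,\ell)$-extension} of $H$ is any extension such that:
\begin{enumerate}
\item[(E1)] there are at most $M_\ell$ new jobs, and their estimates lie in $I$;
\item[(E2)] at every time between the two end times, inclusive, the new jobs released so far have remaining volume at least $\mu T_\ell$.
\end{enumerate}
By (E2), some new job is released exactly at the end time of $H$.

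For $\ell=R$ we define just one $(I,R)$-extension. At the end time of $H$, release $\lceil2\mu\rceil$ jobs of estimate $\alpha+w_R$, and stop at the first time that at most $c$ jobs are pending.

The \emph{gain} of an $(I,\ell)$-extension is $\sum(\alpha-v_q)^+$, evaluated at its end and summed over the jobs of $H$ that are still pending. The \emph{surplus} of $H$ is $\sur(H,\alpha)=\sum_{q\in H}(\e q-\alpha)^+$.

\begin{prop}\label{prop:close}
If $\sur(H,\alpha)\le R/2$, then the $(I,R)$-extension of $H$ has the following properties.
\begin{enumerate}
\item Its gain is less than $R$.
\item It satisfies \textup{(E1)} and \textup{(E2)} with $\ell=R$.
\item At its end, the set of all jobs is not $(\alpha+2w_R)$-backed.
\end{enumerate}
\end{prop}
\begin{proof}
Let $z=\alpha+w_R$, and let $t$ be the end time. If the set of all jobs is $y$-backed at $t$, then $L\ge\mu y$. To see this, apply Proposition~\ref{prop:cash} at time $t-\varepsilon$ with $y-\varepsilon/\mu$, and let $\varepsilon\to0$.

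Since $\lceil2\mu\rceil>c$, some new job has been completed. So the set of all jobs is $z$-backed, $L\ge\mu z$, and
\[
\sum_{q\text{ pending}}(z-v_q)=z\delta(t)-L\le z(c-\mu)\le\frac{2R}5 .
\]
New jobs contribute nonnegative terms to this sum. A pending job of $H$ contributes $w_R+(\alpha-v_q)^+-(v_q-\alpha)^+$. If $n$ jobs of $H$ are pending, it follows that
\[
nw_R+\text{gain}\le\frac{2R}5+\frac R2<R .
\]
This proves item 1, and shows that $n<4RT_R$. The new jobs therefore contribute at least $\mu-8RT_R\ge T_R$ to $L$. Their remaining volume is thus at least $\mu T_R$ at $t$, and also at all earlier times since their release. This proves item 2.

Finally, $L\le zc+R/2<\mu z+R\le\mu(z+w_R)$, which proves item 3.
\end{proof}

\subsubsection{Accumulating Gain}

Call a triple $(H,I,\ell)$ as above \emph{secure} if $\sur(H,\alpha)\le\ell/2$ and every $(I,\ell)$-extension of $H$ has gain at least $\ell$.

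\begin{lem}\label{lem:step}
If there is a secure triple of level $\ell<R$, then there is one of some level in $(\ell,R]$.
\end{lem}
\begin{proof}
Let $(H,I,\ell)$ be secure, with $I=[\alpha,b]$. Put $y=b(1-1/\mu)\le2$. For $1\le j\le R-\ell$, define
\[
\alpha_j=\alpha+w_\ell\left(\tfrac12-2^{-j}\right),\qquad I_j=[\alpha_j,\alpha_j+w_{\ell+j}] .
\]
These intervals lie in the lower half of $I$. Since $2/\mu\le w_R\le w_\ell/256$, we have
\begin{equation}\label{eq:gaps}
\alpha_{j+1}-\max I_j\ge2^{-j-2}w_\ell,\qquad y\ge\max I_j+w_R .
\end{equation}

\textbf{The construction.}
Extend $H$ to $H_0$ by releasing $2T_\ell$ jobs of estimate $b$ at its end time, and stopping as soon as one of them, $J$, has received $b$ units of work. Then $v_J=0$. Throughout this wait, these jobs have remaining volume at least $2T_\ell(\mu-1)\ge\mu T_\ell$.

We build histories $H_1,H_2,\dots$, where $\ell+j<R$ and $H_j$ is an $(I_j,\ell+j)$-extension of $H_{j-1}$. For $j\ge1$ we maintain the following property.
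\begin{itemize}
\item[($*$)] At the end of $H_j$, some set $G_j$ of jobs of $H_j\setminus H_{j-1}$ lies in a $y$-backed prefix and has remaining volume at least $\mu(T_{\ell+j}-2)$.
\end{itemize}

Suppose that $H_j$ has been built, for some $j\ge0$. Let $s$ be its end time and let $\ell'=\ell+j+1$. Since $2T_\ell\le M_\ell/3$ and $\sum_{i>\ell}M_i\le M_\ell/2$, the history $H_j$ adds at most $M_\ell-M_{\ell'}$ jobs to $H$. Of these, only the first $2T_\ell$ have estimates above $\alpha_{j+1}$. Hence
\[
\sur(H_j,\alpha_{j+1})\le\frac\ell2+2T_\ell w_\ell=\frac{\ell+1}2\le\frac{\ell'}2 .
\]
Moreover, every $(I_{j+1},\ell')$-extension of $H_j$ is an $(I,\ell)$-extension of $H$. For $\ell'=R$, this uses item 2 of Proposition~\ref{prop:close}.

Call an $(I_{j+1},\ell')$-extension of $H_j$ \emph{eroding} if, after time $s$, the algorithm completes $J$ (for $j=0$) or spends at least $2\mu$ time on $G_j$ (for $j\ge1$).

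\textbf{Case 1: no extension is eroding.}
We show that $(H_j,I_{j+1},\ell')$ is secure. In any $(I_{j+1},\ell')$-extension, the jobs of $H$ contribute at least $\ell$ to the gain, because $(H,I,\ell)$ is secure and $\alpha_{j+1}\ge\alpha$. It remains to find $j+1$ more.

If $j=0$, then $J$ is still pending and contributes $\alpha_1\ge1$. If $j\ge1$, then $G_j$ retains volume at least $\mu(T_{\ell+j}-4)$. Sizes are at most $2\mu$, so at least $T_{\ell+j}/4$ jobs of $G_j$ are pending. By~\eqref{eq:gaps}, they contribute at least
\[
\frac{T_{\ell+j}}4\cdot2^{-j-2}w_\ell=2^{7j-6}\ge j+1 .
\]

\textbf{Case 2: some extension is eroding.}
Let $H_{j+1}$ be such an extension, and let $P$ be the prefix of jobs released up to and including $s$. We claim that $P$ is $y$-backed at the end of $H_{j+1}$. For $j=0$, the only release time in $(r_J,s]$ is $s$, and since then $J$ has received $(\mu-1)b=\mu y$ work. For $j\ge1$, start from the prefix in ($*$). Each further release time in $P$ is later than those of $G_j$ and is at most $s$. Since that time, the algorithm has spent at least $2\mu\ge\mu y$ on $G_j$. This proves the claim.

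If $\ell'=R$, then $P$ is the set of all jobs. By~\eqref{eq:gaps}, this contradicts item 3 of Proposition~\ref{prop:close}. So $\ell'<R$.

Let $X\supseteq P$ be the largest $y$-backed prefix at the end of $H_{j+1}$, and let $G_{j+1}=X\setminus H_j$. If $X$ contains all jobs, then (E2) gives ($*$). Otherwise, let $r>s$ be the earliest release time outside $X$. By (E2) and continuity, $G_{j+1}$ had remaining volume at least $\mu T_{\ell'}$ at time $r$. By the maximality of $X$, it has received less than $\mu y\le2\mu$ work since. So ($*$) holds again, and the construction continues.

Case 2 requires $\ell+j+1<R$, so Case 1 eventually occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The empty history with $I=[1,5/4]$ is secure at level $0$. By Lemma~\ref{lem:step}, there is a secure triple of level $R$. This contradicts item 1 of Proposition~\ref{prop:close}. So the hypothesis of Lemma~\ref{lem:amplify} holds, and the theorem follows.
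\end{proof}

\subsection{Randomized Lower Bound: Proof of Theorem~\ref{thm:rand}}

As in~\cite{MPT,ALT22}, we use sizes with a memoryless tail. Making the tail very steep gives the leading constant $1$.

Assume $\mu>1$ and fix $\gamma>0$. Let $P=\min(\mu,1+\gamma X)$, where $X$ is exponential with mean $1$. Then $\pi:=\Pr[P=\mu]>0$, and
\begin{equation}\label{eq:life}
\E[P-x\mid P>x]\le1+\gamma\qquad\text{for }0\le x<\mu .
\end{equation}
At time $0$, release $n$ jobs of estimate $1$ whose sizes are independent copies of $P$. Let $t=n\E[P]-n^{3/4}$ and $V=\sum_qp_q-t$. Then $V$ has mean $n^{3/4}$ and variance $O(n)$, where constants may depend on $\mu$ and $\gamma$.

Fix a deterministic algorithm, and let $D$ count its jobs of remaining volume more than $1/n$ at $t$. These jobs have total remaining volume at least $V-1$. Given everything observed until $t$, the size of a pending job that has received work $x$ is distributed as $P$ conditioned on $P>x$. Applying~\eqref{eq:life} at $x+1/n$ gives
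\[
n^{3/4}-1\le(1+\gamma+1/n)\,\E[D].
\]

By Chebyshev's inequality, with probability $1-O(1/n)$ there are at least $\pi n/2$ jobs of size $\mu$, and $V\le\pi n/4$. In that event, an offline schedule can set aside $\lceil V^+/\mu\rceil$ jobs of size $\mu$ and complete all other jobs by $t$. Since $\E[V^+]\le n^{3/4}+O(\sqrt n)$, its expected number of pending jobs is at most $n^{3/4}/\mu+O(\sqrt n)$.

Start a bombardment at $t$ with $\rho=1/n$. By Yao's principle, letting $n\to\infty$ gives a lower bound of $\mu/(1+\gamma)$. Letting $\gamma\to0$ completes the proof. \qed

\section{The Exact Ratio for Small Distortion}\label{app:small}

\begin{thm}\label{thm:small}
For every known $\mu>1$, the optimal deterministic ratio is at least $3$ and at most $\lceil\mu^2\rceil+1$. In particular, it equals $3$ for $1<\mu\le\sqrt2$.
\end{thm}

\subsection{Upper Bound}

We adapt the algorithm of~\cite{ALT21}; the rotation rule and the volume invariant below come from that paper. The change is to keep $\theta=\lceil\mu^2\rceil$ full jobs per partial job, rather than one.

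Keep the pending jobs in a list, divided by position into \emph{blocks} of $\theta+1$ jobs, of which the last may be shorter. The job in the first position of a block is its \emph{head}. Always process the head of the last block. When it completes, the last job of that block, if any remains, takes its place.

When $q$ is released, let $v_1,\dots,v_m$ be the non-heads with $\mu\e v<\e q$, in list order. Call them \emph{violators}. Move $v_m$ to a new position at the end of the list, move each other $v_i$ to the old position of $v_{i+1}$, and put $q$ in the old position of $v_1$. If $m=0$, append $q$. Heads never move, so non-heads are always full.

We claim that $\e v\le\mu\e u$ whenever a non-head $u$ is listed before a non-head $v$. Only a release creates new such pairs. A violator moves past non-violators only, and they have larger estimates. The non-heads before $q$ are non-violators. Every non-head after $q$ has estimate at most $\mu\e{v_1}<\e q$. This proves the claim.

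Let $A_k$ be the remaining volume in the first $k$ blocks. Let $O_k$ be the largest remaining volume of at most $k$ jobs in the optimum. We show that $A_k\ge O_k$ at all times. If there are at most $k$ blocks, this holds because both schedules have the same total volume. While there are more than $k$ blocks, processing and completions do not change $A_k$.

Consider a release of $q$ after which there are more than $k\ge1$ blocks. It raises $O_k$ to $\max(O_k,O_{k-1}+p_q)$. Violators have size at most $p_q$, and all other non-heads have size at least $\e q/\mu\ge p_q/\theta$. Let $v$ be the last violator in the first $k$ blocks, or $v=q$ if there is none. The new value of $A_k$ is
\[
A_k'=A_k+p_q-p_v\ge A_k .
\]
Before the release, block $k$ contained either $v$ or $\theta$ non-violating non-heads. So $A_k-A_{k-1}\ge p_v$, and $A_k'\ge A_{k-1}+p_q$. The invariant is preserved.

For $k=\delta^*(t)$, the invariant says that the first $k$ blocks hold all remaining volume. Hence $\delta(t)\le(\theta+1)\delta^*(t)$. \qed

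\subsection{Lower Bound}

We may assume $\mu\le2$. We verify the hypothesis of Lemma~\ref{lem:amplify} with $N=3$. Jobs have their largest allowed size unless we say otherwise. To \emph{cut} a pending job that has received at least its estimate means to make its remaining volume positive but as small as needed.

Release a job $J$ of estimate $10/(\mu-1)$, and wait until it has received that much work. Its remaining volume is now $10$. Release a job $a$ of estimate $1$. Wait until $a$ has received $1$ unit of work or $J$ has received $2$ further units.

\textbf{Case 1: $a$ has received $1$ unit.}
Release a job $b$ with size and estimate $\beta=(\mu-1)/4$. Wait until $b$ has received $\beta/2$, or $J$ and $a$ together have received a further $3\beta$. No job completes. In the first event, cut $J$ and $a$. An offline schedule completes both in the time spent on $b$. In the second event, one of $J$ and $a$ has received at least $3\beta/2$ since $r_b$. Cut the other one. An offline schedule uses that time to complete the cut job and $b$.

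\textbf{Case 2: $a$ has received $1-r$ units, for some $r>0$.}
Release a job $b$ of estimate $r$, and wait $r'=(1+\mu)r/2$ time. No job completes, since $r'<\mu r\le r+\mu-1$. If all this time was spent on $b$, set $p_a=1$ and cut $J$. An offline schedule completes $a$ and $J$ instead, as $r'>r$. Otherwise, set $p_b=r'$. An offline schedule completes $a$ before $r_b$, as $r_b-r_a\ge2\ge p_a$, and then completes $b$.

In every case the algorithm has three pending jobs and the offline schedule has one, at a time bounded in terms of $\mu$. \qed

\end{document}
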